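\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}

\numberwithin{equation}{section}

\newtheorem*{theoremC}{Theorem \ref{count}}
\newtheorem*{theoremB}{Theorem \ref{bound}}
\newtheorem*{theoremF}{Theorem \ref{first}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\syz}{syz}
\DeclareMathOperator{\CH}{CH}

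\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bP}{\mathbb P}
\newcommand{\bL}{\mathbf L}
\newcommand{\rh}{\mathrm h}
\newcommand{\rH}{\mathrm H}
\newcommand{\rB}{\mathrm B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[On the number of syzygy summands over a Golod ring]{On the number of indecomposable summands of syzygies of the residue field of a Golod ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuong, Dao, Eisenbud, Kobayashi, Polini and Ulrich conjectured that the syzygies of the residue field of a Golod ring of embedding dimension $e$ are built from at most $e+1$ indecomposable modules, and proved this for $e\le 2$. We prove the conjecture for every $e$ over complete, and more generally Henselian, Golod rings. In fact we find the exact number: it is $1+\rank G_0(X)$, where $X\subseteq\bP^{e-1}$ is defined by the quadratic relations of the associated graded ring. The bound follows because $X$ is geometrically a linearly joined union of varieties of minimal degree. We also show that the last syzygy with a new summand is the one of index $\dim X+1$.
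\end{abstract}
\maketitle

\section{Introduction}

Consider a Noetherian local ring $(R,\fm,k)$ of embedding dimension $e$, and the syzygies $\syz_n^R(k)$ in the minimal free resolution of its residue field. The way in which these modules split carries a good deal of information about $R$.

A nonzero free summand occurs only if $R$ is regular, by Dutta \cite{Dut89}, and a nonzero summand of finite Gorenstein dimension only if $R$ is Gorenstein, see Ferraro \cite{Fer26}. A simple summand of $\syz_2^R(k)$ detects Burch rings of depth zero, by Dao-Kobayashi-Takahashi \cite{DKT20}. Decompositions of low syzygies were studied by Takahashi \cite{Tak08}, and those over fibre products by Nasseh-Takahashi \cite{NT20}. For finiteness conditions on summands of syzygies of other modules, see Dey-Kimura-Liu-Otake \cite{DKLO25}.

The syzygies of $k$ may involve infinitely many indecomposable modules, as they do over an Artinian Gorenstein ring with $e\ge2$. Over a Golod ring they involve only finitely many, because of the following result of Cuong-Dao-Eisenbud-Kobayashi-Polini-Ulrich \cite[Theorem 1.1]{CDEKPU25}. Here $\rh_j(R)$ is the dimension of the $j$-th Koszul homology of $R$ on minimal generators of $\fm$.

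\begin{theorem}\label{recursion}
If $R$ is Golod, then for every $n>e$ there is an isomorphism
\begin{equation}\label{eqrec}
\syz_n^R(k)\simeq\bigoplus_{j=1}^{e}\syz_{n-j-1}^R(k)^{\oplus\rh_j(R)}.
\end{equation}
\end{theorem}

The theorem does not tell how $\syz_0^R(k),\dots,\syz_e^R(k)$ decompose, and their numbers of generators are not bounded in terms of $e$. Nevertheless, computer experiments led the same authors to the following prediction \cite[Conjecture 1.5]{CDEKPU25}.\footnote{The printed statement says ``embedding codimension $e$''. Elsewhere in that paper $e$ is the embedding dimension, and with the codimension the statement would fail for regular rings.}

\begin{conjecture}\label{conj}
For a Golod ring of embedding dimension $e$, some set of at most $e+1$ indecomposable modules suffices to write every syzygy of $k$ as a direct sum.
\end{conjecture}

They proved it for $e\le2$ by describing the summands explicitly. For $e\ge3$ we know of no earlier bound that depends on $e$ alone.

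In this paper we determine the number of summands. As in \cite{CDEKPU25}, we work up to completion. More precisely, we assume that $R$ is Henselian, so that the Krull-Schmidt theorem holds; for an arbitrary Golod ring our results apply to the completion. Let $\nu(R)$ be the number of isomorphism classes of indecomposable direct summands of the modules $\syz_n^R(k)$, $n\ge0$. It turns out that only the quadratic relations of $R$ matter. Put
\[
S=\Sym_k(\fm/\fm^2),\qquad A=S/\bigl(\Ker(S_2\to\fm^2/\fm^3)\bigr),\qquad X=\Proj A\subseteq\bP^{e-1}_k,
\]
and let $G_0(X)$ be the Grothendieck group of coherent sheaves on $X$.

\begin{theoremC}
If $R$ is a Henselian Golod local ring, then
\[
\nu(R)=1+\rank G_0(X).
\]
\end{theoremC}

The Golod property restricts $X$ severely. We show that it is a small scheme in the sense of Eisenbud-Green-Hulek-Popescu \cite{EGHP06}. Their classification then yields Conjecture \ref{conj}, together with the cases of equality. There is no condition on the characteristic, the dimension or the depth.

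\begin{theoremB}
If $R$ is a Henselian Golod local ring of embedding dimension $e$, then $\nu(R)\le e+1$. When $k$ is algebraically closed, equality holds if and only if $X_{\mathrm{red}}$ spans $\bP^{e-1}$ and each of its components is a linear space, a cone over a smooth quadric of even dimension, or a cone over a Segre variety $\bP^1\times\bP^n$.
\end{theoremB}

Cones are allowed to have empty vertex. We can also say how far into the resolution one has to go to meet every summand. Theorem \ref{recursion} gives the upper bound $e$, and the exact answer is as follows.

\begin{theoremF}
Let $R$ be a Henselian Golod local ring. The least $n$ such that every indecomposable summand of a syzygy of $k$ occurs in one of $\syz_0^R(k),\dots,\syz_n^R(k)$ is $\dim A$.
\end{theoremF}

Our approach has a parallel in the proof by Cuong and Kobayashi \cite{CK25} that \eqref{eqrec} characterizes Golod rings. They apply additive functors, namely Koszul homologies, to the decomposition, and find that the resulting recursion in degrees $n>e$ controls the degrees $n\le e$, about which it seems to say nothing. We treat all additive invariants at once, by considering all graded modules over $\Ext_R(k,k)$ which obey the recursion in degrees $n>e$. These form an abelian category whose simple objects correspond to the summands to be counted.

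Section 2 establishes this correspondence. In Section 3 we compute the Grothendieck group of the category, study the geometry of $X$, and prove the three theorems above.

\section{Syzygy direct summands and recursive modules over the Ext algebra}

Over a Henselian local ring, a finitely generated indecomposable module has a local endomorphism ring, stays indecomposable after completion, and is determined by its completion (see \cite[Chapter 1]{LW12}). Completion changes neither the Golod property nor $A$. So for the rest of the paper we take $R=Q/I$, where $(Q,\fn,k)$ is a complete regular local ring and $I\subseteq\fn^2$. We write $M_n=\syz_n^R(k)$. We denote by $F$ the minimal free resolution of $k$ and by $K$ the Koszul complex on minimal generators of $\fm$.

\begin{remark}\label{regular}
Suppose $R$ is regular, so that $F=K$. For $n<e$ we have $\Ext_R^{>0}(M_n,R)\simeq k$, hence $M_n$ has only one non-free indecomposable summand. It has no free summand, because $\Hom_R(M_n,R)\subseteq\fm\Hom_R(K_n,R)$. Thus $M_0,\dots,M_{e-1}$ and $M_e=R$ are indecomposable, and their projective dimensions are distinct. As $A=S$, the three theorems hold in this case.
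\end{remark}

From now on $R$ is Golod and not regular. For a complex $C$ of $R$-modules put
\[
\rB(C)=\bigoplus_{n}\Hom_{\mathrm D(R)}(k,C[n]).
\]
Composition makes $E=\rB(k)=\Ext_R(k,k)$ a graded algebra and $\rB(C)$ a graded right $E$-module. We call this grading the \emph{weight}, and set $D(j)_n=D_{j+n}$ for a graded module $D$. The symbols $\Hom_E$ and $\Ext^1_E$ refer to maps that preserve the weight.

Golod's construction of $F$ gives an exact sequence of complexes of free modules
\begin{equation}\label{golodseq}
0\longrightarrow K\longrightarrow F\longrightarrow\bigoplus_{\alpha}F[d_\alpha]\longrightarrow0,
\end{equation}
in which, for each $j\ge1$, exactly $\rh_j(R)$ of the integers $d_\alpha\ge2$ are equal to $j+1$. See \cite[Theorem 5.2.2]{Avr98} and the proof of \cite[Theorem 1.1]{CDEKPU25}; truncating \eqref{golodseq} yields \eqref{eqrec}. We obtain elements $v_\alpha\in E_{d_\alpha}$ and an exact triangle
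\begin{equation}\label{triangle}
K\longrightarrow k\xrightarrow{(v_\alpha)}\bigoplus_\alpha k[d_\alpha]\longrightarrow K[1].
\end{equation}
For a graded right $E$-module $D$, consider the $k$-linear map
\[
\rho_D\colon\bigoplus_\alpha D(-d_\alpha)\longrightarrow D,\qquad (f_\alpha)\longmapsto\sum_\alpha f_\alpha v_\alpha .
\]
For an $R$-module $M$, the triangle \eqref{triangle} gives exact sequences, natural in $M$,
\begin{equation}\label{les}
\rH^{n-1}\Hom_R(K,M)\xrightarrow{\delta}\bigoplus_\alpha\rB(M)_{n-d_\alpha}\xrightarrow{\rho}\rB(M)_n\to\rH^n\Hom_R(K,M).
\end{equation}
The outer terms are Koszul homology modules of $M$.

Let $\Lambda=\Ext_Q(k,k)$, the exterior algebra on $E_1=(\fm/\fm^2)^*$, and let $\ft$ be the kernel of the algebra map $E\to\Lambda$ given by restriction of scalars. Part (3) of the next lemma is known for all singular local rings (see \cite{Mar96}, \cite{AV07}).

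\begin{lemma}\label{algebra}
The following assertions hold.
\begin{enumerate}[\rm(1)]
\item The sequence of left $E$-modules $0\to\bigoplus_\alpha E(-d_\alpha)\xrightarrow{\rho_E}E\to\Lambda\to0$ is exact.
\item As a right $E$-module too, $\ft\simeq\bigoplus_\alpha E(-d_\alpha)$.
\item A morphism $k\to k[n]$ which factors through a perfect complex is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $K\simeq R\otimes^{\mathrm L}_Qk$, the last map of \eqref{les} for $M=k$ is $E_n\to\Lambda_n$. It is surjective because $K_n\to F_n$ splits and both complexes are minimal. Hence $\delta=0$.

(2) Matlis duality over $Q$ is exact, fixes $k$ and preserves $R$-modules. It therefore induces compatible anti-automorphisms, up to sign, of $E$ and $\Lambda$. They carry the left basis $\{v_\alpha\}$ of $\ft$ to a right basis.

(3) As $R$ is singular, $\ft\ne0$. Let $u$ be a member of a homogeneous right basis of $\ft$. If $a\in E_n$ factors through a perfect complex $G$, then $u^ja=0$ for $j\gg0$, because $\Ext^i_R(G,k)=0$ for $i\gg0$. Left multiplication by $u$ is injective, so $a=0$.
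\end{proof}

Put $Z=\rB(R)=\Ext_R(k,R)$.

\begin{lemma}\label{filtration}
Let $G$ be a bounded complex of finitely generated free $R$-modules with $\partial G\subseteq\fm G$. For each $i$, the sequence
\[
0\longrightarrow\rB(G_{<i})\longrightarrow\rB(G_{\le i})\longrightarrow\rB(G_i[i])\longrightarrow0
\]
is exact, and its last term is a direct sum of $\rank G_i$ copies of $Z(i)$.
\end{lemma}

\begin{proof}
Let $J$ be a minimal injective resolution of $R$. Then $\rB(G)$ is the cohomology of $\Hom_R(k,J\otimes_RG)=\Hom_R(k,J)\otimes_RG$. This complex has zero differential, and the same is true for the truncations of $G$.
\end{proof}

We now turn the recursion \eqref{eqrec} into a condition on $E$-modules.

\begin{definition}
A graded right $E$-module $D$ is \emph{recursive} if $D_n=0$ for $n<0$, each $D_n$ is finite dimensional, and $\rho_D$ is bijective in every weight $n>e$. We denote by $\cR$ the category of recursive modules.
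\end{definition}

Kernels and cokernels of maps between recursive modules are recursive, and so are extensions of recursive modules. A recursive module is generated in weights $\le e$. Hence $\cR$ is an abelian category in which all objects have finite length and all Hom spaces are finite dimensional. The next proof treats $\cR$ as a perpendicular category, in the sense of Geigle-Lenzing \cite{GL91}.

\begin{lemma}\label{perp}
If $D$ is recursive and $j\ge0$, then
\[
\Hom_E(Z(-j),D)=0=\Ext^1_E(Z(-j),D).
\]
\end{lemma}

\begin{proof}
Put $W=\rB(K)(-e)$ and $n=e+1+j$. The map $\rB(K)\to E$ is zero by Lemma \ref{algebra}(3). So \eqref{triangle} gives a free resolution
\[
0\longrightarrow E(-n)\xrightarrow{1\mapsto(v_\alpha)}\bigoplus_\alpha E(d_\alpha-n)\longrightarrow W(-j)\longrightarrow0.
\]
The functor $\Hom_E(-,D)$ takes its first map to the weight $n$ part of $\rho_D$, which is bijective. Thus $\Hom_E(W(-j),D)=0=\Ext^1_E(W(-j),D)$ for all $j\ge0$.

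By Lemma \ref{filtration} there is an exact sequence $0\to W'\to W\to Z\to0$, where $W'$ has a finite filtration with factors among $Z(-1),\dots,Z(-e)$. It shows first that $\Hom_E(Z(-j),D)=0$ for all $j\ge0$. It then shows that
\[
\Ext^1_E(Z(-j),D)\simeq\Hom_E(W'(-j),D)=0.\qedhere
\]
\end{proof}

Let $\iota_m\in\rB(M_m)_m=\Ext^m_R(k,M_m)$ be the class of the surjection $F_m\to M_m$. The following proposition is the step in which the recursion in weights $>e$ yields information in every weight $m\ge0$. The exact sequence \eqref{lescot} in its proof goes back to Lescot's work on Bass series of syzygies \cite{Les86}.

\begin{proposition}\label{represent}
Let $m\ge0$.
\begin{enumerate}[\rm(1)]
\item For every recursive module $D$, evaluation at $\iota_m$ is an isomorphism $\Hom_E(\rB(M_m),D)\to D_m$.
\item The module $\rB(M_m)$ is recursive.
\end{enumerate}
\end{proposition}

\begin{proof}
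(1) Apply $\rB$ to the triangle $F_{<m}\to k\xrightarrow{\iota_m}M_m[m]\to F_{<m}[1]$. By Lemma \ref{algebra}(3) we get an exact sequence
\begin{equation}\label{lescot}
0\longrightarrow E(-m)\xrightarrow{1\mapsto\iota_m}\rB(M_m)\longrightarrow\rB(F_{<m})(1-m)\longrightarrow0.
\end{equation}
By Lemma \ref{filtration}, the last term has a finite filtration with factors $Z(-j)$, $0\le j<m$. Lemma \ref{perp} now gives $\Hom_E(\rB(M_m),D)\simeq\Hom_E(E(-m),D)=D_m$.

(2) We first show that $\pi\colon\rB(F_m)\to\rB(M_m)$ is zero. Its composite with the surjection in \eqref{lescot} is the connecting map of $0\to F_{<m}\to F_{\le m}\to F_m[m]\to0$, which vanishes by Lemma \ref{filtration}. So the image of $\pi$ lies in $\iota_mE$. This image is also killed by the connecting map $\rB(M_m)\to\rB(M_{m+1})(1)$. The latter sends $\iota_m$ to $\pm\iota_{m+1}$, so it is injective on $\iota_mE$ by \eqref{lescot} for $m+1$. Hence $\pi=0$.

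Now use \eqref{les} with $M=M_m$. Since $K$ has length $e$, the map $\rho$ is bijective for $n>e+1$ and surjective for $n=e+1$. In weight $e+1$ its kernel is the image under $\delta$ of $\rH^e\Hom_R(K,M_m)\simeq M_m/\fm M_m$. The group $\rH^e\Hom_R(K,F_m)$ maps onto this space. Since $\delta$ is natural and $\pi=0$, the kernel is zero.
\end{proof}

The main result of this section follows.

\begin{theorem}\label{projectives}
The functor $\rB$ induces a bijection from the isomorphism classes of indecomposable summands of the syzygies of $k$ to those of indecomposable projective objects of $\cR$. Every simple object $T$ of $\cR$ has a projective cover, and the corresponding $R$-module is a summand of $M_m$ if and only if $T_m\ne0$. In particular,
\[
\nu(R)=\rank K_0(\cR).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{represent}, $\rB(M_m)$ is an object of $\cR$ representing the exact functor $D\mapsto D_m$. So it is projective, and $\bigoplus_{m\le e}\rB(M_m)$ is a projective generator. Thus $\cR$ is equivalent to the category of finite dimensional modules over a finite dimensional algebra. Its indecomposable projectives are the indecomposable summands of the $\rB(M_m)$, and they are the projective covers of the simple objects. The cover of $T$ is a summand of $\rB(M_m)$ exactly when $T_m\simeq\Hom_E(\rB(M_m),T)$ is nonzero.

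The composite
\[
\Hom_R(M_m,M_n)\longrightarrow\Hom_E(\rB(M_m),\rB(M_n))\simeq\Ext^m_R(k,M_n)
\]
is the usual surjection. Hence $\rB$ is full on direct summands of syzygies of $k$. Let $M$ be an indecomposable such summand. Then $\rB(M)\ne0$, since $M$ has finite depth. The endomorphism ring of $\rB(M)$ is a nonzero quotient of a local ring, so $\rB(M)$ is indecomposable.

Suppose $M'$ is another one and $\rB(M)\simeq\rB(M')$. Lift inverse isomorphisms to maps $f\colon M\to M'$ and $g\colon M'\to M$. Then $gf$ and $fg$ are units, because the endomorphism rings are local. So $M\simeq M'$. Finally, by Krull-Schmidt, every indecomposable summand of $\rB(M_m)$ is isomorphic to $\rB(M)$ for a summand $M$ of $M_m$.
\end{proof}

\section{Quadratic relations and the number of direct summands}

We keep the notation and hypotheses of Section 2; the regular case of the theorems below is Remark \ref{regular}. Our first aim is to compute $K_0(\cR)$.

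For a complex $C$ of graded right $E$-modules write $\overline C=C\otimes_E^{\mathrm L}\Lambda$. Let $\cD$ be the full triangulated subcategory of the derived category of graded right $E$-modules formed by the complexes $C$ such that
\begin{itemize}
\item the total homology $\rH(C)$ vanishes in negative weights and is finite dimensional in each weight;
\item the total homology $\rH(\overline C)$ is finite dimensional.
\end{itemize}
Let $\cD_0\subseteq\cD$ consist of those $C$ for which $\rH(\overline C)$ vanishes in weights $>e$.

By Lemma \ref{algebra}(1), $\overline C$ is the cone of $\rho_C$ as a complex of graded vector spaces. Hence an object $C$ of $\cD$ is in $\cD_0$ if and only if every $\rH_i(C)$ is recursive. In that case only finitely many $\rH_i(C)$ are nonzero, as they are generated in weights $\le e$. Conversely, every recursive module is in $\cD_0$. Taking Euler characteristics therefore gives
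\begin{equation}\label{heart}
K_0(\cD_0)\simeq K_0(\cR).
\end{equation}

The next two statements split off $\cD_0$ from $\cD$. They are modelled on Orlov's semi-orthogonal decompositions for graded rings \cite{Orl09}.

\begin{lemma}\label{top}
Let $C\in\cD$ and $n\ge1$. If $\rH(\overline C)$ vanishes in weights $>n+e$, then for every $i$ the natural map
\[
\Hom_{\cD}(C,E(-n)[i])\longrightarrow\Hom_k(\rH_i(\overline C)_{n+e},\Lambda_e)
\]
is bijective.
\end{lemma}

\begin{proof}
Morphisms are taken in the derived categories of graded modules. The algebra $\Lambda$ is self-injective with socle $\Lambda_e$. So adjunction gives, for every $j$,
\begin{equation}\label{adj}
\Hom(C,\Lambda(-j)[i])\simeq\Hom(\overline C,\Lambda(-j)[i])\simeq\Hom_k(\rH_i(\overline C)_{j+e},\Lambda_e).
\end{equation}
In view of the case $j=n$, it suffices to prove $\Hom(C,\ft(-n)[i])=0$ for all $i$.

By Lemma \ref{algebra}(2), the right module $\ft^s/\ft^{s+1}$ is a finite direct sum of modules $\Lambda(-j)$ with $j\ge2s$. The groups \eqref{adj} vanish for $j>n$. Therefore $\Hom(C,(\ft/\ft^s)(-n)[i])=0$ for all $s\ge1$ and all $i$. In each weight the tower $\{\ft/\ft^s\}$ is eventually constant. So there is an exact sequence of graded modules
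\[
0\longrightarrow\ft\longrightarrow\prod_s\ft/\ft^s\longrightarrow\prod_s\ft/\ft^s\longrightarrow0,
\]
and the required vanishing follows.
\end{proof}

\begin{proposition}\label{sod}
The group $K_0(\cR)$ is isomorphic to the quotient of $K_0(\cD)$ by the classes $[E(-n)]$, $n\ge1$.
\end{proposition}

\begin{proof}
Let $\mathcal P\subseteq\cD$ be the triangulated subcategory generated by the $E(-n)$ with $n\ge1$. Lemma \ref{top} shows that there is no nonzero morphism from an object of $\cD_0$ to one of $\mathcal P$.

Let $C\in\cD$, and suppose the largest weight of $\rH(\overline C)$ is $n+e$ with $n\ge1$. By the same lemma there is a morphism $C\to P$, with $P$ a finite sum of shifts of $E(-n)$, such that $\rH(\overline C)\to\rH(\overline P)$ is bijective in weight $n+e$. For its fibre $C_1\in\cD$, the homology $\rH(\overline{C_1})$ lives in weights $<n+e$. Repeating this step and using the octahedral axiom, we find a triangle $C'\to C\to C''\to C'[1]$ with $C'\in\cD_0$ and $C''\in\mathcal P$.

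Thus $\mathcal P$ and $\cD_0$ form a semi-orthogonal decomposition of $\cD$, whence $K_0(\cD)=K_0(\mathcal P)\oplus K_0(\cD_0)$. Now apply \eqref{heart}.
\end{proof}

Let $\cM$ be the category of finitely generated graded $A$-modules which vanish in negative degrees. We compute $K_0(\cD)$ by cutting resolutions into linear strands, as is done over exterior algebras in \cite{EFS03}. The relation between $A$ and the products of elements of $E_1$ is classical, see L\"ofwall \cite{Lof86}.

\begin{proposition}\label{strands}
There is an isomorphism $K_0(\cM)\simeq K_0(\cD)$ which sends $[k(-n)]$ to $(-1)^n[E(-n)]$ for all $n\ge0$.
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_e$ minimally generate $\fm$, and let $\xi_1,\dots,\xi_e$ be the dual basis of $E_1$. Identify $E_2$ with $\Hom_R(M_2,k)$. On a relation $(a_1,\dots,a_e)\in M_2\subseteq R^e$ the product $\xi_j\xi_i$ takes the value $\xi_j(a_i)$, up to a fixed sign. Hence the image of the dual $E_2^*\to(\fm/\fm^2)^{\otimes2}$ of the multiplication map is the kernel of $(\fm/\fm^2)^{\otimes2}\to\fm^2/\fm^3$. This kernel defines $A$ as a quotient of the tensor algebra.

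Let $N=\bigoplus_{n\ge0}N_n$ be a graded vector space with finite dimensional pieces and with operators $x_1,\dots,x_e$ of degree one. Define
\[
\bL(N)_n=N_n^*\otimes_kE(-n),\qquad\partial(\varphi\otimes a)=\sum_i(\varphi\circ x_i)\otimes\xi_ia .
\]
By the first paragraph, $\partial^2=0$ if and only if the operators make $N$ an $A$-module. For $N\in\cM$, the complex $\bL(N)$ is semifree, and $\bL(N)\otimes_E\Lambda$ is the graded dual of the Koszul complex of $N$, up to regrading. Its homology is finite dimensional, so $\bL(N)\in\cD$. As $\bL$ is exact, it induces a homomorphism $K_0(\cM)\to K_0(\cD)$, and $\bL(k(-n))=E(-n)[n]$.

To construct the inverse, put
\[
N^s(C)=\bigoplus_{n\ge0}\Hom(C,k(-n)[n-s])\qquad(C\in\cD,\ s\in\mathbb Z).
\]
This is a graded module over the polynomial ring $\Ext_\Lambda(k,k)=S$. By adjunction $\bigoplus_sN^s(C)=\Ext_\Lambda(\overline C,k)$. This module is finitely generated over $S$, since $\overline C$ is a finite extension of shifts and twists of $k$. So each $N^s(C)$ is finitely generated, and almost all are zero.

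By induction on the weight one constructs a minimal semifree resolution $G$ of $C$ with finitely many basis elements of each weight, none of negative weight. Say that a basis element of weight $n$ and homological degree $i$ lies in the strand $n-i$. By minimality, the strands $\le s$ span a subcomplex, and the differential induced on the $s$-th strand has entries in $E_1$. These entries give the action of $x_1,\dots,x_e$ on $N^s(C)$, up to signs which are removed by rescaling the graded pieces. Therefore $N^s(C)\in\cM$, and $G$ has a finite filtration with factors $\bL(N^s(C))[-s]$. In particular,
\[
[C]=\sum_s(-1)^s[\bL(N^s(C))]\quad\text{in }K_0(\cD).
\]
The functors $N^s$ take triangles to long exact sequences. So $[C]\mapsto\sum_s(-1)^s[N^s(C)]$ defines a homomorphism $K_0(\cD)\to K_0(\cM)$. It sends $[\bL(N)]$ to $[N]$, and by the last display it is the desired inverse.
\end{proof}

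\begin{theorem}\label{count}
If $R$ is a Henselian Golod local ring, then
\[
\nu(R)=1+\rank G_0(X).
\]
\end{theorem}

\begin{proof}
By Serre's theorem, the category of coherent sheaves on $X$ is the quotient of $\cM$ by the modules of finite length. This gives an exact sequence
\[
0\longrightarrow\bigoplus_{n\ge0}\mathbb Z\,[k(-n)]\longrightarrow K_0(\cM)\longrightarrow G_0(X)\longrightarrow0,
\]
in which the first map is injective because the Hilbert series $t^n$ are linearly independent. By Propositions \ref{sod} and \ref{strands}, $K_0(\cR)$ is the quotient of $K_0(\cM)$ by the classes $[k(-n)]$ with $n\ge1$. So there is an exact sequence $0\to\mathbb Z\to K_0(\cR)\to G_0(X)\to0$. Theorem \ref{projectives} completes the proof.
\end{proof}

We turn to the geometry of $X$. Over an algebraically closed field, a closed subscheme $Y$ of a projective space is \emph{small} if, for every linear subspace $L$ with $Y\cap L$ finite, the scheme $Y\cap L$ imposes independent conditions on linear forms. We write $\langle Y\rangle$ for the linear span of $Y$. A variety $Y$ has \emph{minimal degree} if $\deg Y=1+\dim\langle Y\rangle-\dim Y$. By the theorem of Del Pezzo and Bertini (see \cite{EH87}), such a variety is a cone over a point, a smooth quadric, a smooth rational normal scroll, or the Veronese surface in $\bP^5$. We need the main theorem of Eisenbud-Green-Hulek-Popescu \cite{EGHP06}.

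\begin{theorem}\label{eghp}
Let $Y$ be a reduced small scheme over an algebraically closed field. Then its irreducible components have minimal degree, and they can be ordered $Y_1,\dots,Y_t$ so that
\[
(Y_1\cup\dots\cup Y_{i-1})\cap Y_i=\langle Y_1\cup\dots\cup Y_{i-1}\rangle\cap\langle Y_i\rangle\qquad(2\le i\le t).
\]
\end{theorem}

The cohomological chase in the next proof is that of Gruson-Lazarsfeld-Peskine \cite{GLP83}.

\begin{proposition}\label{small}
If $R$ is Golod, then $X_{\bar k}$ and $(X_{\bar k})_{\mathrm{red}}$ are small.
\end{proposition}

\begin{proof}
Let $(G,\partial)$ be the minimal free resolution of $R$ over $Q$. Identify $S$ with the associated graded ring of $Q$. Taking the entries of $\partial_1$ modulo $\fn^3$, and those of $\partial_i$ modulo $\fn^2$ for $i\ge2$, we obtain a complex of sheaves on $\bP^{e-1}$,
\[
\cG\colon\quad\cdots\longrightarrow\cO(-3)^{\oplus\rh_2(R)}\longrightarrow\cO(-2)^{\oplus\rh_1(R)}\longrightarrow\cO .
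\]
The image of its last map is the ideal sheaf of $X$.

Choose a unital product $G\otimes_QG\to G$ which is a chain map, as in \cite[Proposition 1.1]{BE77}. For $f=\partial g\in I$ with $g\in G_1$, multiplication by $g$ is a map $\sigma$ with $\partial\sigma+\sigma\partial=f$. Since $R$ is Golod, products of elements of positive degree in $\Tor^Q(R,k)$ vanish \cite[Section 5.2]{Avr98}. So $\sigma_i\colon G_i\to G_{i+1}$ has entries in $\fn$ for $i\ge1$. Take $\sigma_0$ modulo $\fn$ and the other $\sigma_i$ modulo $\fn^2$. The identity $\partial\sigma+\sigma\partial=f$, read modulo $\fn^3$, then shows that the class of $f$ in $S_2$ acts null-homotopically on $\cG$. These classes define $X$. Hence $\cG$ is locally contractible outside $X$.

Extend scalars to $\bar k$, and let $L$ be a linear subspace meeting $X_{\bar k}$ in a finite scheme. Let $\mathcal Z_i$ and $\mathcal B_i$ be the cycles and boundaries of $\cG(1)|_L$. The sheaves $\mathcal Z_i/\mathcal B_i$ have finite support, and $\rH^i(L,\cO_L(-i))=0$ for $i\ge1$. So
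\[
\rH^1(\mathcal B_0)\hookrightarrow\rH^2(\mathcal Z_1)\simeq\rH^2(\mathcal B_1)\hookrightarrow\rH^3(\mathcal Z_2)\simeq\rH^3(\mathcal B_2)\hookrightarrow\cdots,
\]
and these groups are eventually zero. Since $\mathcal B_0(-1)$ is the ideal sheaf of $X_{\bar k}\cap L$ in $L$, this scheme imposes independent conditions on linear forms. The same then holds for its subscheme $(X_{\bar k})_{\mathrm{red}}\cap L$.
\end{proof}

For a reduced closed subscheme $Y$ of a projective space, put
\[
\varepsilon(Y)=1+\dim\langle Y\rangle-\rank G_0(Y).
\]
The empty set has dimension $-1$, so $\varepsilon(\emptyset)=0$.

\begin{lemma}\label{defect}
Let $Y$ be as in Theorem \ref{eghp}. Then $\varepsilon(Y)=\sum_i\varepsilon(Y_i)$. Moreover, if $Y_i$ is a cone over the smooth variety $V$, then
\[
\varepsilon(Y_i)=\begin{cases}
0&\text{if $V$ is a point or a quadric of even dimension},\\
1&\text{if $V$ is a quadric of odd dimension},\\
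\sum_{j}(a_j-1)&\text{if $V$ is a scroll of type $(a_1,\dots,a_n)$, all $a_j\ge1$},\\
3&\text{if $V$ is the Veronese surface}.
\end{cases}
\]
\end{lemma}

\begin{proof}
The group $G_0$ has the same rank as the total Chow group $\CH$ \cite[Corollary 18.3.2]{Ful98}. Suppose $t\ge2$, and put $Y'=Y_1\cup\dots\cup Y_{t-1}$ and $L=Y'\cap Y_t$. By \cite[Example 1.3.1]{Ful98} there is an exact sequence
\[
\CH(L)\longrightarrow\CH(Y')\oplus\CH(Y_t)\longrightarrow\CH(Y)\longrightarrow0.
\]
As $L$ is a linear space, $\CH(L)$ has rank $1+\dim L$, and taking degrees shows that the first map is injective. On the other hand, $\dim\langle Y\rangle=\dim\langle Y'\rangle+\dim\langle Y_t\rangle-\dim L$. Thus $\varepsilon(Y)=\varepsilon(Y')+\varepsilon(Y_t)$, and the first assertion follows by induction.

In a cone with vertex a point, the complement of the vertex is a line bundle over the base. So forming such a cone raises both the rank of $\CH$ and the dimension of the span by one. Hence $\varepsilon(Y_i)=\varepsilon(V)$. A smooth quadric of dimension $n$ spans $\bP^{n+1}$, and its Chow group has rank $n+2$ for $n$ even and $n+1$ for $n$ odd. A scroll of type $(a_1,\dots,a_n)$ spans a space of dimension $\sum_j(a_j+1)-1$. It is a $\bP^{n-1}$-bundle over $\bP^1$, so its Chow group has rank $2n$. The Veronese surface spans $\bP^5$ and has Chow group of rank $3$.
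\end{proof}

We can now prove Conjecture \ref{conj} for Henselian rings.

\begin{theorem}\label{bound}
If $R$ is a Henselian Golod local ring of embedding dimension $e$, then $\nu(R)\le e+1$. When $k$ is algebraically closed, equality holds if and only if $X_{\mathrm{red}}$ spans $\bP^{e-1}$ and each of its components is a linear space, a cone over a smooth quadric of even dimension, or a cone over a Segre variety $\bP^1\times\bP^n$.
\end{theorem}

\begin{proof}
Put $Y=(X_{\bar k})_{\mathrm{red}}$. A class in $\CH(X)$ which vanishes over $\bar k$ vanishes over a finite extension of $k$, and so is killed by the degree of that extension. Thus $\rank G_0(X)\le\rank G_0(Y)$, with equality if $k=\bar k$. Theorem \ref{count}, Proposition \ref{small} and Lemma \ref{defect} give
\[
\nu(R)\le1+\rank G_0(Y)=2+\dim\langle Y\rangle-\sum_i\varepsilon(Y_i)\le e+1.
\]
The last inequality is an equality if and only if $\langle Y\rangle=\bP^{e-1}$ and all $\varepsilon(Y_i)$ vanish. The scrolls of type $(1,\dots,1)$ are the Segre varieties $\bP^1\times\bP^n$, so Lemma \ref{defect} gives the stated list.
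\end{proof}

The same description of $\cR$ locates the summands in the resolution.

\begin{theorem}\label{first}
Let $R$ be a Henselian Golod local ring. The least $n$ such that every indecomposable summand of a syzygy of $k$ occurs in one of $\syz_0^R(k),\dots,\syz_n^R(k)$ is $\dim A$.
\end{theorem}

\begin{proof}
Put $d=\dim A$. For a simple object $T$ of $\cR$ let $a(T)$ be its least weight. By Theorem \ref{projectives}, we must show that the maximum of the numbers $a(T)$ is $d$.

Fix $T$. The homology of $\overline T$ has least weight $a(T)$ and vanishes in weights $>e$. The Bernstein-Gelfand-Gelfand correspondence (see \cite[Section 2]{EFS03}) attaches to $\overline T$ a bounded minimal complex $G$ of finitely generated graded free $S$-modules. It has $\dim_k\rH(\overline T)_n$ basis elements of degree $n$, and its total homology is $\Ext_\Lambda(\overline T,k)$. This homology is an $A$-module by the proof of Proposition \ref{strands}.

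Extend scalars in $G$, $S$ and $A$ to $\bar k$. Let $S'$ be the quotient of $S$ by $d$ linear forms which are a system of parameters of $A$. Then $G'=G\otimes_SS'$ has homology of finite length. So, up to a shift, $G'$ is isomorphic to $G'\otimes_{S'}\rH^{e-d}_{S'_+}(S')$ in the derived category. This local cohomology module lives in degrees $\le d-e$, and $G'$ is generated in degrees $\le e$. Hence $\rH(G')$ lives in degrees $\le d$. By minimality it is nonzero in degree $a(T)$. Therefore $a(T)\le d$.

For the reverse inequality we may assume $d>0$. Take a component of $(X_{\bar k})_{\mathrm{red}}$ of dimension $d-1$. It has minimal degree, so its coordinate ring is Cohen-Macaulay of minimal multiplicity and has a graded Ulrich module \cite{BHU87}. This module is defined over a finite extension of $k$. Restricting scalars and twisting, we get a nonzero $U\in\cM$ which is generated in degree $d$ and has a linear free resolution of length $e-d$ over $S$. The Koszul homology of $U$ lives in degrees $\le e$. So $\bL(U)$ is a nonzero object of $\cD_0$, and it vanishes in weights $<d$. Any simple subquotient $T$ in $\cR$ of its homology satisfies $a(T)\ge d$.
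\end{proof}

\begin{example}
If $R=Q/I$ is Golod and $I\subseteq\fn^3$, then $X=\bP^{e-1}$. The syzygies of $k$ involve exactly $e+1$ indecomposable modules, and $\syz^R_e(k)$ contains one that has not occurred before. This applies to $Q/\fn^s$ for $s\ge3$, so Theorem \ref{bound} is sharp for Artinian rings of every embedding dimension.
\end{example}

\begin{example}
Let $R=k[[x_1,\dots,x_e]]/I$ be Golod, with $I$ generated by monomials of degree at least two. The components of $X$ are coordinate subspaces, so the computation of Lemma \ref{defect} is valid over $k$. It gives
\[
\nu(R)=1+\#\{\,i\mid x_i^2\notin I\,\}.
\]
\end{example}

\begin{example}
If $R$ is Golod and $X$ is finite, then by Theorem \ref{first} every syzygy of $k$ is a direct sum of copies of $k$ and of summands of $\fm$. The Golod hypothesis cannot be dropped. For $R=k[[x,y]]/(x^2,y^2)$ the scheme $X$ is empty, while the syzygies of $k$ are indecomposable and pairwise non-isomorphic.
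\end{example}

We end with two questions. Over a ring that is not Henselian, a syzygy may have several decompositions into indecomposable modules, and our count applies only after completion.

\begin{question}
Let $R$ be a Golod ring which is not Henselian. Can one choose decompositions of the syzygies of $k$ over $R$ itself that involve at most $e+1$ indecomposable modules?
\end{question}

\begin{question}
Let $R$ be an arbitrary complete local ring. Is the number of non-isomorphic indecomposable summands of $\syz_n^R(k)$ bounded in terms of $n$ and $e$?
\end{question}

\end{document}
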